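\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rad}{Rad}
\def\C{\mathbb{C}}
\def\s{\sigma}
\def\X{\mathfrak{X}}
\def\R{\mathcal{R}}

\begin{document}

\begin{center}
{\Large\bf On the Character Schemes of a Family of One-relator Groups.
Reducedness Ends at Rank Seven}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G=\langle x,y\mid x^m=y^n\rangle$, where $mn\neq0$. Mart\'{\i}n-Morales and Oller-Marc\'en
decomposed the $SL(2,\C)$-character variety of $G$ as a set, and conjectured that their
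decomposition is an equality of ideals. We prove this and find how far it extends: the ideal
defining the $SL(r,\C)$-characters of $G$ is radical for all $m$ and $n$ if and only if $r\leq7$.
When $|m|\geq3$ and $|n|\geq4$ it has embedded primes for every $r\geq8$. Every nontrivial torus
knot has a non-reduced character scheme in all ranks $r\geq16$.
\end{abstract}

\section*{Introduction}

The relations of a finitely presented group define an ideal in a ring of trace functions. Its zero
set is the character variety, and the ideal itself defines the character scheme. The irreducible
components of the variety give a primary decomposition of this ideal exactly when the scheme is
reduced. This can fail for $3$-manifold groups, already in $SL(2,\C)$ (see \cite{De,HP,KM}).

For $G_{m,n}=\langle x,y\mid x^m=y^n\rangle$, Mart\'{\i}n-Morales and Oller-Marc\'en
\cite[Theor.~3.1]{MO} proved that an ideal $J$ defining the $SL(2,\C)$-character variety satisfies
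$V(J)=V(I_1\cap I_2\cap I_3)$ for three explicit ideals, and conjectured that
$J=I_1\cap I_2\cap I_3$. For coprime $m,n$, that is, for torus knots, the variety was also described
in \cite{Mu}, and March\'e \cite{Ma} showed that the $SL(2,\C)$-character scheme is reduced. In
higher rank, the variety of a torus knot was described in \cite{MP} for $SL(3,\C)$ and its motive was
computed in \cite{GM} for $SL(4,\C)$. These two works concern the underlying variety.

Here we study the scheme in arbitrary rank $r$, with no coprimality assumption. We prove that it is
reduced for all $m,n$ when $r\leq7$, and that this bound is optimal: if $|m|\geq3$ and $|n|\geq4$, it
is non-reduced for every $r\geq8$. The only groups in the family whose schemes are reduced in all
ranks are $\mathbb{Z}$ and the Klein bottle group. The conjecture in \cite{MO} follows from the case
$r=2$.

Section \ref{local} states the main theorem and turns it into a question about quivers.
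Sections \ref{rings} and \ref{match} introduce the rings and modules used in the proof.
Section \ref{pos} proves reducedness, and Section \ref{neg} constructs the nilpotent elements.
In Section \ref{com} we deduce the conjecture and list the cases that remain open.

\section{The Character Scheme and its Local Structure}\label{local}

Let $\X_r(G)$ be the spectrum of the ring of conjugation invariants of the scheme
$\Hom(G,SL(r,\C))$. Changing the signs or the order of $m,n$ does not change $G_{m,n}$, so until
Section \ref{com} we take $1\leq m\leq n$.

\begin{theo}\label{main}\
\begin{enumerate}
\item $\X_r(G_{m,n})$ is reduced if $r\leq7$.
\item If $m=1$ or $m=n=2$, it is reduced for every $r$.
\item In all other cases it is non-reduced for every $r\geq r_0$, where
$$
r_0=\begin{cases}
8&\text{if $m\geq3$ and $n\geq4$},\\
10&\text{if $(m,n)=(3,3)$, or $m=2$ and $n\geq5$},\\
12&\text{if $(m,n)=(2,4)$},\\
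16&\text{if $(m,n)=(2,3)$}.
\end{cases}
$$
\end{enumerate}
\end{theo}

Let $Q$ be a quiver with a space $V_v$ of dimension $\alpha_v$ at each vertex, and put
$|\alpha|=\sum\alpha_v$. Let $\mathcal Z(Q,\alpha)$ be the scheme of endomorphisms $w_v$ of $V_v$
and linear maps $x_a:V_u\to V_v$, one for each arrow $a:u\to v$, with the equations
$w_vx_a=x_aw_u$. We set
$$
\R(Q,\alpha)=\C[\mathcal Z(Q,\alpha)]^L,\qquad L=\prod GL(V_v).
$$
This ring is graded by the degree in $w$ and by the degree in each arrow. In particular, deleting
arrows gives a subring.

Let $\rho=\bigoplus S_v\otimes V_v$ be a semisimple representation of $G_{m,n}$, with the $S_v$
irreducible and distinct, and let $z=x^m$. Define $Q_\rho$ to have
\begin{equation}\label{arrows}
\dim\Hom_z(S_u,S_v)-\dim\Hom_x(S_u,S_v)-\dim\Hom_y(S_u,S_v)+\delta_{uv}
\end{equation}
arrows from $u$ to $v$, where $\Hom_g$ means the maps commuting with $g$. The next result adapts the
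local quivers of \cite{AL,LP} by letting the central element $z$ vary.

\begin{prop}\label{slice}
$\X_r(G_{m,n})$ is reduced at the character of $\rho$ if and only if $\R(Q_\rho,\alpha)$ is reduced.
\end{prop}

\begin{proof}
Twisting by the characters $(x,y)\mapsto(\lambda^n,\lambda^m)$ maps $\X_r\times\C^*$ to the
$GL(r,\C)$-character scheme. This map is \'etale, being the pullback under the determinant of the
\'etale homomorphism $\C^*\to\Hom(G_{m,n},\C^*)$, $\lambda\mapsto(\lambda^{rn},\lambda^{rm})$. So we
may work with $GL(r,\C)$.

The matrices $A=\rho(x)$ and $B=\rho(y)$ are diagonalizable, since $z$ is scalar on each $S_v$. Let
$L_x,L_y,L_z$ be the centralizers of $A,B,A^m$, so that $L_x\cap L_y=L$. Let $M$ be an $L$-stable
complement of $\mathrm{Lie}\,L_x+\mathrm{Lie}\,L_y$ in $\mathrm{Lie}\,L_z$. By \eqref{arrows}, $M$ is
the representation space of $Q_\rho$, and $\mathcal Z$ consists of the commuting pairs
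$(w,\xi)\in\mathrm{Lie}\,L\times M$. On the open set $\mathcal Z'$ where $1+w$ and $1+\xi$ are
invertible, the formula
$$
(w,\xi)\longmapsto\bigl(A(1+w)^n,\ (1+\xi)B(1+w)^m(1+\xi)^{-1}\bigr)
$$
induces a morphism $GL(r,\C)\times^L\mathcal Z'\to\Hom(G_{m,n},GL(r,\C))$.

We claim that it is \'etale at $(1,0)$. Work over a local Artin algebra, with all the group elements
introduced below congruent to $1$. As $A$ is diagonalizable, any deformation of it is $gAa^ng^{-1}$
with $a\in L_x$, and $(g,a)$ is unique up to $L_x$. Write a deformation of $B$ as $g'Bb^mg'^{-1}$ in
the same way. The corresponding uniqueness for $A^m$ shows that the group relation holds if and only
if $\gamma=g^{-1}g'\in L_z$ and $a\gamma b^{-1}=\gamma$. By the choice of $M$, we have
$\gamma=p(1+\xi)q^{-1}$ with $(p,q,\xi)\in L_x\times L_y\times M$ unique up to $L$. So we can arrange
that $\gamma=1+\xi$, uniquely up to $L$. Then $a\gamma b^{-1}=\gamma$ says that $a=b$ lies in $L$ and
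commutes with $\xi$. This proves the claim.

The morphism maps the closed orbit of $(1,0)$ isomorphically onto the closed orbit of $\rho$. By
Luna's fundamental lemma \cite{Lu} (see \cite{AHR} for possibly non-reduced schemes), on a saturated
neighbourhood it is the pullback of an \'etale morphism between the quotients. Finally, the graded
ring $\R$ is reduced if and only if it is reduced at the origin.
\end{proof}

\begin{cor}\label{abelian}
If $\R(Q_\rho,\alpha)$ is reduced whenever $\rho$ is a sum of $r$ one-dimensional representations,
then $\X_r(G_{m,n})$ is reduced.
\end{cor}

\begin{proof}
Suppose that $\rho$ gives a non-reduced point. Replace each $S_v(y)$ by $g_vS_v(y)g_v^{-1}$. For
general $(g_v)$ the summands stay irreducible and distinct and \eqref{arrows} is unchanged, so the
point stays non-reduced. The non-reduced locus is closed, so this holds for all $(g_v)$. We can choose
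them so that $x$ and $y$ commute.
\end{proof}

\begin{remark}\label{irr}
If $S_v=(\lambda_v,\mu_v)$ is one-dimensional for all $v$, there is one arrow from $u$ to $v$ when
$\lambda_u^m=\lambda_v^m$, $\lambda_u\neq\lambda_v$ and $\mu_u\neq\mu_v$, and none otherwise. Suppose
moreover that all $\alpha_v=1$ and that $Q_\rho$ is connected. A point $(0,\xi)$ with all arrows
nonzero then has a closed orbit and scalar stabilizer. Taking $\xi$ small in the proof of Proposition
\ref{slice}, we obtain an irreducible representation in which $x$ and $y$ have eigenvalues
$(\lambda_v)$ and $(\mu_v)$.
\end{remark}

\section{Some Families of Trace Rings}\label{rings}

A \emph{word at $v$} is an expression $ct^j$, where $c$ is a closed path at $v$ and $j\geq0$, with
$j>0$ if $c$ is trivial. In the latter case the word is \emph{pure}. The central symbol $t$ stands
for $w$. Put
$$
\Phi(b_0,\dots,b_p)=\sum_{\pi\in\mathfrak S_{p+1}}\sgn(\pi)
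\prod_{(i_1\dots i_l)\text{ cycle of }\pi}\tr(b_{i_1}\cdots b_{i_l}).
$$
For a set $H$ of vertices, allow all words except the pure words at vertices of $H$. Let
$T^H(Q,\alpha)$ be the commutative algebra generated by the formal traces of the allowed words, taken
up to rotation, with the relations $\Phi(b_0,\dots,b_{\alpha_v})=0$ for allowed words $b_i$ at $v$.
We write $T$ when $H$ contains every vertex.

The fundamental theorems of invariant theory \cite{LP,Pr} give $T^\emptyset=\R$. Indeed, by
Schur--Weyl duality at each vertex, the invariants of a quiver are generated by traces of closed paths
with the relations $\Phi$, and the equations of $\mathcal Z$ make $w$ central inside the traces.

A \emph{test point} is a point of $\mathcal Z$ at which every $w_v$ is diagonalizable. We call $T^H$
\emph{faithful} if no nonzero element vanishes at all test points. Closed orbits consist of test
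points, by Schur's lemma, so $\R$ is faithful if and only if it is reduced. We denote by $1_v$ the
unit vector at $v$, and similarly for arrows.

\begin{lemma}\label{hide}
Let $v\notin H$. If $T^{H\cup\{v\}}(Q,\alpha-j1_v)$ is faithful for $0\leq j\leq\alpha_v$, then
$T^H(Q,\alpha)$ is faithful. Consequently, if $T(Q,\beta)$ is faithful for all $\beta\leq\alpha$, so
is $T^H(Q,\alpha)$ for every $H$.
\end{lemma}

\begin{proof}
Let $p=\alpha_v$ and write $T^{H\cup\{v\}}(Q,\alpha-j1_v)=\mathcal P/\mathcal K_j$, where $\mathcal P$
is the polynomial ring on the generators. Let $c_j=\Phi(t,\dots,t)/j!$, with $j$ pure arguments at
$v$. These are the elementary symmetric functions of the eigenvalues of $w_v$, and $T^H(Q,\alpha)$ is
a quotient of $\mathcal P[c_1,\dots,c_p]$. In this quotient $\mathcal K_0=0$. For $j\geq1$, the
relation $\Phi(t,\dots,t,b_0,\dots,b_{p-j})=0$ gives
\begin{equation}\label{lower}
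c_j\mathcal K_j\subseteq\mathcal P[c_1,\dots,c_{j-1}].
\end{equation}
Suppose that $f\neq0$ vanishes at all test points. Choose an expression for it with the least possible
leading monomial, in the lexicographic order with $c_p>\dots>c_1$. Let $c_j$ be the largest variable
that occurs, with $j=0$ if there is none. To a test point for $\alpha-j1_v$, add $j$ dimensions at $v$
on which the arrows vanish. This keeps the values on $\mathcal P$ and makes $c_1,\dots,c_j$ arbitrary.
Hence the leading coefficient of $f$ lies in $\mathcal K_j$. By \eqref{lower}, or by
$\mathcal K_0=0$, this contradicts our choice.
\end{proof}

The following is a form of the reducedness of the invariants of commuting matrices (see \cite{Va}).

\begin{lemma}\label{loop}
If $Q$ has one vertex and one loop, $T(Q,p)$ is faithful for all $p$, and diagonal test points suffice.
\end{lemma}

\begin{proof}
The relations show that $T$ is spanned by the products of at most $p$ traces $\tr(x^it^j)$, $i\geq1$.
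On diagonal matrices these are triangular with respect to the monomial multisymmetric functions, so
they are linearly independent.
\end{proof}

On any set of vertices, let $K$ be the quiver without loops and with one arrow for each ordered pair
of distinct vertices. Let $K'$ have two arrows for each such pair and one loop at each vertex.

\begin{lemma}\label{remove}
Let $\alpha'$ be obtained from $\alpha$ by deleting a vertex $v$.
\begin{enumerate}
\item If $|\alpha'|\leq\alpha_v$ and $T(K',\alpha')$ is faithful, then $T(K,\alpha)$ is faithful.
\item If $|\alpha'|=\alpha_v+1$ and $\R(K',\alpha')$ is reduced, then $T^{\{v\}}(K,\alpha)$ is faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the additional arrows of $K'$ as the paths of length two through $v$. In both cases this
defines a surjection from the first ring onto the second. These arrows form an endomorphism $E$ of
$\bigoplus_{u\neq v}V_u$ commuting with $w$. If its rank is at most $\alpha_v$, a test point for $K'$
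lifts to one for $K$, by factoring $E$ through its image. This proves 1).

In 2), $\det E=\Phi(E,\dots,E)/|\alpha'|!$ maps to zero. Write $E=E_0+c$ with $\tr E_0=0$. Then $c$ is
a polynomial variable of $\R(K',\alpha')$, and $\det E$ is monic in $c$ of degree $|\alpha'|$. Suppose
that $f$ vanishes at the test points with $\det E=0$, and divide it by $\det E$. The coefficients of
the remainder vanish wherever $E_0$ has distinct eigenvalues. Such $E_0$ are dense among the traceless
matrices commuting with a diagonalizable $w$, so the remainder is zero.
\end{proof}

\section{Some Modules of Matchings}\label{match}

We now introduce the modules that describe a vertex of dimension two. They are close to the dotted
matchings of \cite{Ru}.

Consider $2h\geq2$ \emph{legs}, divided into $k$ \emph{classes}. Each class $c$ has a variable $s_c$,
and each leg $i$ in $c$ has a form $\s_i=\pm s_c$ with a prescribed sign. A leg is \emph{single} if it
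is alone in its class. Let $U$ be the space of multilinear $SL(2,\C)$-invariants of vectors
$z_i\in\C^2$, one for each leg. It is spanned by the \emph{matchings} $\mu=\prod[z_iz_j]$, where the
brackets are determinants. The pairs $ij$ are the \emph{arcs} of $\mu$. They form a graph whose
vertices are the classes, so we may call a matching connected, a forest, and so on. Define
$$
P=U[s_1,\dots,s_k]\big/\bigl((\s_i+\s_j)\mu : ij\text{ an arc of }\mu\bigr).
$$
If $\mu$ has arcs $ab,cd$, let $\mu'$ have $ad,cb$ instead, and let $\mu''$ have $ac,bd$. The
Pl\"ucker relation $\mu\pm\mu'\pm\mu''=0$ gives
\begin{equation}\label{pl}
(\s_a+\s_c)(\mu\pm\mu')=0,\qquad (\s_a+\s_c)(\s_a+\s_d)\mu=(\s_a^2-\s_c^2)\mu=0.
\end{equation}

A \emph{colouring} is a line $s_c=\pm s$ on which $h$ of the $\s_i$ equal $s$ and the others equal
$-s$. We fix the parameter $s$ on each colouring and call the legs positive and negative accordingly.
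Taking $z_i=(1,0)$ for positive legs and $z_i=(0,1)$ for negative ones gives the \emph{evaluation map}
$P\to\bigoplus_\epsilon\C[s]$, with one summand for each colouring $\epsilon$. A matching evaluates to
$\pm1$ if all its arcs join legs of opposite signs, and then we call it \emph{compatible} with
$\epsilon$. Otherwise it evaluates to $0$.

In the applications each leg is incoming or outgoing, and $s_c=t_c-\tau/2$. We take $\s_i=s_c$ for
incoming legs and $\s_i=-s_c$ for outgoing ones, and write $t_i=t_c$. An outgoing leg stands for the
covector $[z_i\,\cdot\,]$. If $\tr w=\tau$, the vector or covector of a leg has eigenvalue $t_i$
exactly when $(w-\tau/2)z_i=\s_iz_i$.

Suppose that the legs are \emph{balanced}, that is, half of them are incoming. An arc is
\emph{turning} if its legs are both incoming or both outgoing. A \emph{routing} is a matching without
turning arcs. Routings span $U$, and we define
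$$
P^0=U[t_1,\dots,t_k]\big/\bigl((t_i-t_j)\mu : ij\text{ an arc of a routing }\mu\bigr).
$$
Only differences of the $t_c$ occur, so in this section we view $P^0$ over the ring they generate. The
\emph{trivial} colouring, on which all $t_c$ are equal, then becomes the origin. Any other colouring
divides the classes into two balanced sets, with $t_c$ constant on each. We evaluate $P^0$ on these
nontrivial colourings.

The product of an incoming and an outgoing turning arc is a $2\times2$ minor. It follows that, on a
matching $\mu$ in $P^0$, the element $t_i+t_j$ acts in the same way for all turning arcs $ij$. If we
call it $\tau$, the relations of $P$ hold on $\mu$. Moreover, \eqref{pl} holds in $P^0$ whenever $\mu$
is not a routing. Indeed, either a third arc is turning and defines $\tau$ on all of
$\mu,\mu',\mu''$, or $ab,cd$ are the only turning arcs and $\s_a+\s_c$, $\s_a+\s_d$ do not involve
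$\tau$.

We call a graded module \emph{split} if it is a direct sum of coordinate rings of lines and of the
origin. We call it \emph{nearly split} on a set of lines if it has the form
$$
\Bigl\{(g_\epsilon)\in\bigoplus_\epsilon\C[s] : \sum_\epsilon\kappa_\epsilon g_\epsilon(0)=0\Bigr\},
\qquad\text{all }\kappa_\epsilon\neq0.
$$
Direct summands of split modules, and their quotients by linear forms, are split.

\begin{prop}\label{vertex}
Suppose that $h\geq k-1$ or $k\leq5$. Then evaluation on $P$, and on $P^0$ when it is defined, is
bijective in positive degrees. Moreover:
\begin{enumerate}
\item If $h\geq k-1$, $P$ is split. Otherwise the classes have sizes $(1,1,1,1)$ or $(2,1,1,1,1)$, and
$P$ is either split or the sum of copies of $\C$ and a module nearly split on all the colourings.
\item $P^0$ is split.
\end{enumerate}
\end{prop}

\begin{proof}
If $h<k-1$ and $k\leq5$, then $h=k-2$ and the sizes are as stated. We treat $P$ and $P^0$ together,
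using only nontrivial colourings for $P^0$.

If $ab$ lies on a cycle of $\mu$ and $cd$ lies in another component, then $\mu'$ and $\mu''$ have fewer
components than $\mu$. So $U$ is spanned by connected matchings if $h\geq k-1$, and by forests with two
components if $h=k-2$. Call these matchings \emph{good}.

A connected matching compatible with no colouring is killed by all the variables. Now let $\mu$ have at
most two components and be compatible with $\epsilon$. The arc relations and \eqref{pl} show that $\mu$
generates the coordinate ring of the union of its one or two compatible colourings. For a routing in
$P^0$ the arc relations already suffice. So there is a unique multiple $\phi_\epsilon(\mu)$ of $\mu$
that evaluates to $s$ on $\epsilon$ and to $0$ elsewhere. These elements, for good $\mu$, generate the
part of positive degree. It remains to see that, for good $\mu$, they depend only on $\epsilon$.

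Let $a,c$ be positive legs, and call $\mu\mapsto\mu'$ a \emph{switch}. Suppose that each of $\mu,\mu'$
either is connected or has two components, one containing $a$ and the other $c$. Then \eqref{pl} gives
$\phi_\epsilon(\mu)=\phi_\epsilon(\mu')$. This applies to $P^0$ too, because if $\mu$ and $\mu'$ were
both routings, $\epsilon$ would be trivial.

When $h=k-2$, a good matching consists of an isolated arc and either a second arc or a path of two arcs
through the double class. Switching the isolated arc with one of the others connects all the compatible
good matchings.

When $h\geq k-1$, let $\mu\neq\nu$ be connected and compatible with $\epsilon$. Switch $\mu$ so as to
create an arc of $\nu$. No common arc is lost, and the result $\mu'$ is connected or has two components
as above. In the second case, both components contain arcs not in $\nu$, since $\nu$ is connected. Say
there are $q$ such arcs in all. If all were bridges, the common arcs would form $q+2$ components, which
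the other $q$ arcs of $\nu$ could not connect. So one of them lies on a cycle. Switching it with an arc
not in $\nu$ from the other component gives a connected matching and loses no common arc. By induction
$\phi_\epsilon(\mu)=\phi_\epsilon(\nu)$.

Thus evaluation is bijective in positive degrees. Its kernel lies in degree zero, so it is a direct
summand. If $h\geq k-1$, the good matchings show that evaluation is onto. Let $h=k-2$, and take two
colourings that differ by exchanging the signs of two single legs. There is a good matching with these
legs as its isolated arc, which evaluates to $\pm1$ on both colourings and to $0$ on the rest. Such
exchanges connect all colourings. Hence the image of $U$ for $P$ is the whole space or a hyperplane with
all coefficients nonzero. In either case it projects onto the coordinates of the nontrivial colourings,
which gives 2).
\end{proof}

\begin{cor}\label{private}
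Suppose that the legs are balanced and $k\leq5$. For any $\C[t_1,\dots,t_k]$-module $N$, the module
$P[\tau]\otimes N$ embeds in a direct sum of modules $\mathcal O[\tau]\otimes N$, where $\mathcal O$ is
the ring of a colouring or of the origin.
\end{cor}

\begin{proof}
Suppose that $P$ is not split. Let $\mathcal O_0$ be the ring of the trivial colouring and
$S=s\mathcal O_0\subset P$. Then $P/S$ is split. The map
$S[\tau]\otimes N\to\mathcal O_0[\tau]\otimes N$ is multiplication by $t_c-\tau/2$ on a module of
polynomials in $\tau$, so it is injective. Hence $P\to P/S\oplus\mathcal O_0$ gives the embedding.
\end{proof}

\begin{lemma}\label{glue}
Let $N,N'$ be nearly split.
\begin{enumerate}
\item If a linear form $\ell$ vanishes on some but not all lines of $N$, then $N/\ell N$ is split.
\item Suppose that $s_1=\pm s_2\neq0$ on all the lines, and that both signs occur for $N$ and for $N'$.
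Then $N\otimes_{\C[s_1,s_2]}N'$ is the sum of copies of $\C$ and a module nearly split on the pairs of
lines with the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The degree zero part of $N$ projects onto any proper subset of the coordinates. So $\ell N$ is the
sum of the $s\C[s]$ over the lines where $\ell\neq0$. Therefore $N/\ell N$ maps onto the sum of the
remaining $\C[s]$, with kernel in degree zero.

2) Put $\Lambda=\C[s_1,s_2]/(s_1^2-s_2^2)$ and $\Lambda_\pm=\Lambda/(s_1\mp s_2)$. If $N$ has $p$ and
$q$ lines of the two signs, a change of basis gives
$N\cong\Lambda\oplus\Lambda_+^{p-1}\oplus\Lambda_-^{q-1}$. Up to copies of $\C$, the tensor product is
then $\Lambda\oplus\Lambda_+^{pp'-1}\oplus\Lambda_-^{qq'-1}$. This has codimension one in the sum of the
$\C[s]$ over the pairs. It satisfies the equation
$\sum\pm\kappa_\epsilon\kappa'_{\epsilon'}g_{\epsilon\epsilon'}(0)=0$, where $\pm$ is the sign of the
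pair.
\end{proof}

\section{Reducedness up to Rank Seven}\label{pos}

In this section we prove parts 1) and 2) of Theorem \ref{main}. We first treat vertices of dimension at
most two, and then remove the larger ones.

\subsection{Vertices of Dimension at Most Two}

\begin{prop}\label{two}
Suppose that all $\alpha_v\leq2$, and that $Q=K$ and $|\alpha|\leq7$, or $Q=K'$ and $|\alpha|\leq4$.
Then $T(Q,\alpha)$ is faithful.
\end{prop}

Discard the vertices of dimension $0$. Call those of dimension $2$ \emph{big} and the others
\emph{small}. Fix a degree $d=(d_a)$ in the arrows, and let $\Gamma$ be the graph with $d_a$ edges
labelled $a$. Each edge $e$ has a variable $t_e$, an incoming leg at its head and an outgoing leg at its
tail. We may assume that every vertex is balanced, since otherwise $T_d=0$.

A routing at every vertex, together with a monomial in the $t_e$, determines a product of traces. At a
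small vertex the relations $\Phi$ say that all routings are equal. At a big one they define $U$ as a
quotient of the span of the routings. So we have a surjection
$$
\Bigl(\bigotimes_{v\text{ big}}P^0_v\Bigr)\Big/
(t_e-t_{e'}: e,e'\text{ share a small vertex})\longrightarrow T_d,
$$
where the product is over $\C[t_e]$. It is invariant under permutations of equally labelled edges.

A \emph{picture} is a choice of a matching at each big vertex. A \emph{bigon} in it is a pair of edges
with the same label $a$ whose legs are joined by an arc at both ends. A bigon contributes a factor
$\det x_a$ to the value at a test point. For $b=(b_a)$, let $F_b\subseteq T_d$ be spanned by the
multiples of the pictures with at least $b_a$ bigons labelled $a$, for every $a$.

Order the vectors $b$ by comparing successively the following numbers, and break ties arbitrarily:
\begin{itemize}
\item the number of unordered pairs of distinct vertices joined by an arrow with $b_a>0$;
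\item the sum of the $b_a$ over the loops;
\item the sum of all the $b_a$.
\end{itemize}
This order $\prec$ refines the componentwise order. Put $F_{\succ b}=\sum_{b'\succ b}F_{b'}$.

\begin{lemma}\label{rankone}
Let $\nu$ be a picture with $b$ prescribed bigons, let $e,e'$ be two further edges with the same label
$a$ and with big ends, and let $g\in\C[t_e]$. Modulo $F_{b+1_a}$, the element $g\nu$ vanishes if
$t_e-t_{e'}$ divides $g$, and it is unchanged if the legs of $e,e'$ are exchanged at one end.
\end{lemma}

\begin{proof}
Suppose that the matching $\mu$ at one end has arcs $ei,e'j$, and let $\mu'$ be the exchanged one. Then
$\mu-\mu'$ is a matching with the arc $ee'$, and
\begin{equation}\label{dot}
2(\s_e-\s_{e'})\mu=(\s_e-\s_{e'}+\s_j-\s_i)(\mu-\mu').
\end{equation}
This can be used in $P^0$. If some turning arc is to be kept, it defines $\tau$. Otherwise we expand in
routings, for which $\tau$ does not occur in \eqref{dot}.

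So it is enough to show that $g\nu\in F_{b+1_a}$ when $\nu$ has the arc $ee'$ at exactly one end.
Exchanging the two edges gives $g\nu=-g'\nu'$, where $g'$ has the two variables exchanged and $\nu'$ has
the legs exchanged at the other end. Hence $2g\nu=(g-g')\nu+g'(\nu-\nu')$, and we apply \eqref{dot} at
that end.
\end{proof}

Remove $b_a$ pairs of edges labelled $a$ from $\Gamma$. The vertices of the removed edges are
\emph{marked}, and these edges connect them into \emph{clusters}. Divide the remaining edges into
classes by identifying those that have the same label or share a small vertex. By the hypothesis of
Proposition \ref{two}, \emph{at most five classes meet each big vertex}. For $K$ the bound is
$|\alpha|-2$, and this is where the number seven comes from.

Let $R_b$ be the polynomial ring with a variable $t_c$ for each class and variables $\tau,u$ for each
cluster. Let $N_b$ be the tensor product, over $R_b$, of the modules $P_v^0$ for the unmarked big
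vertices and $P_v/(s_c^2-u)$ for the marked ones. Here scalars are extended to $R_b$, $c$ runs over the
classes at $v$, and vertices without legs are omitted. Define
$$
\psi_b:N_b\longrightarrow T_d/F_{\succ b}
$$
by putting back the removed pairs as bigons and setting $\tau=t_e+t_{e'}$, $u=(t_e-t_{e'})^2/4$ for a
bigon $e,e'$ of the cluster. By \eqref{pl} in $P^0$ and Lemma \ref{rankone}, this map is well defined
and does not depend on the chosen bigons. Its image is that of $F_b$, because a coefficient can be
symmetrized in the two variables of each bigon.

Call an element of $N_b$ \emph{symmetric} if it is invariant under permuting equally labelled legs at
each end separately. By Lemma \ref{rankone}, and by the invariance under permutations of edges,
symmetrizing does not change the image under $\psi_b$. For a module $N$ we put
$\Rad N=\bigcap\mathfrak mN$, where $\mathfrak m$ runs over the maximal ideals.

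\begin{lemma}\label{leading}
Suppose that $f\in T_d$ vanishes at all test points and that its class is $\psi_b(g)$, with $g$
symmetric. Then $g\in\Rad N_b$.
\end{lemma}

\begin{proof}
Take values of the variables of $R_b$ at which the fibre of $N_b$ is nonzero. By Proposition
\ref{vertex}, the fibre at a big vertex with legs is either $U$, at the origin, or one-dimensional and
given by evaluation, on a colouring. Choose $w_v$ scalar in the first case and diagonal with distinct
eigenvalues in the second, so that the $t_c$ at $v$ are eigenvalues. At every marked vertex, with or
without legs, we take the characteristic polynomial to be $(t-\tau/2)^2-u$. At a small vertex of the
class $c$ we put $w_v=t_c$.

The fibre of $N_b$ is then detected by evaluating the legs on eigenvectors and eigencovectors. As $g$ is
symmetric, polarization lets us use the same ones for equally labelled edges. These define a test point
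at which each $x_a$ occurring in $\Gamma$ has rank one. If $a$ occurs only in bigons, we choose any
intertwiner of rank one.

When $b_a>0$, the matrices $w_v$ at the two ends of $a$ are conjugate. So there is a line of
intertwiners $x_a+\eta_ax'_a$ with determinant $\eta_a$. On this family of test points, the elements of
$F_{b'}$ are divisible by $\eta^{b'}$, where $\eta_a=0$ if $b_a=0$. If $b'\succ b$, they do not
contribute to the coefficient of $\eta^b$. This coefficient in $f$ is therefore a nonzero constant times
the value of $g$, which must vanish.
\end{proof}

\begin{lemma}\label{radical}
$\psi_b$ kills the symmetric elements of $\Rad N_b$.
\end{lemma}

\begin{proof}
If no cluster has more than one vertex, all vertices are still balanced. Apply Proposition
\ref{vertex}(2) or Corollary \ref{private} to the big vertices one after another. Each step only merges
classes at the remaining vertices. This embeds $N_b$ in a sum of reduced quotient rings of $R_b$, so
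$\Rad N_b=0$.

Otherwise there is exactly one cluster, with two or three vertices. If there is an unmarked big vertex,
decompose its module by Proposition \ref{vertex}(2) and work with one summand $N$ of $N_b$. This removes
the vertex and merges some classes. If there is none, let $N=N_b$. In both cases each class has as many
incoming as outgoing legs in the cluster. Group the vertices of the cluster that have legs into
\emph{blocks}, by connecting those that share a class.

\medskip
\noindent\emph{Case 1: at most one block.} With no block, $N$ is a polynomial ring. With one, we show
that the product of the $P_v$ over the block is split. This gives $\Rad N=0$, since the remaining
relations only say $u=s^2$. We use induction on the number of vertices. We allow arbitrary signs in the
$\s_i$, and assume only that each class has an even number of legs in the block.

Replacing one $P_v$ by the ring of a line merges the classes at $v$, with signs. This preserves the
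parity condition, so the product is split by induction. The origin is treated in the same way, dividing
by one more linear form at the end. By Proposition \ref{vertex}, what remains is a product of nearly
split modules, with four single legs at each vertex. By parity there are at least two vertices.

If there are two, $A$ and $B$, their four single legs lie in the same four classes. We first identify
the variables of only two of these classes. If there are three, then $Q=K$ and there is at most one
small vertex. By parity, its class is not single at some vertex $A$. Hence $A$ is joined by two single
edges to each of the other vertices $B,C$. We first identify the variables of only these four edges.

Any two single legs at a vertex take both relative signs on its colourings. So in both situations Lemma
\ref{glue}(2) gives a nearly split module, plus copies of $\C$. Choose a colouring of $B$ in which its
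other two single legs have opposite signs. This colouring and the one with these two signs exchanged
extend to two lines that agree at the other vertices. Each of these two legs lies in a class that meets
another vertex. The form identifying the two copies of its variable vanishes on exactly one of the two
lines. By Lemma \ref{glue}(1) the quotient is split, and it stays split under the remaining
identifications.

\medskip
\noindent\emph{Case 2: three vertices and several blocks.} One block must be a vertex joined only to the
small vertex. The other consists of two vertices joined only to each other. So each big vertex has at
most one incoming and one outgoing label. By the Clebsch--Gordan rule, the symmetric part of each $U$ is
zero or spanned by a symmetrized routing. The symmetric part of $N$, which is a direct summand, is
therefore zero or $\C[\tau,s,s']/(s^2-s'^2)$. Its radical is zero.

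\medskip
\noindent\emph{Case 3: two vertices $A,B$ in different blocks.} Every class is balanced at $A$ and at
$B$, so $h\geq k$ at both. Also, there are bigons in both directions, since $\Gamma$ is balanced. Define
$N'$ like $N$, but keep the two edges of one bigon $a:A\to B$ in the graph, as two new classes. Now
$h+1\geq(k+2)-1$ at both vertices, so their modules are split. They share a class, so $\Rad N'=0$.

Joining the two new edges at both ends gives a homomorphism $N\to N'$, and we claim that $\psi_b$
factors through it. The bigon in the opposite direction still defines $\tau$ and $u$. The errors from
Lemma \ref{rankone} now lie in spaces $F_{b-1_a+1_{a'}}$, where $a'$ is a loop or meets the third big
vertex. Such an index is $\succ b$, by our choice of order. This proves the claim, and so
$\psi_b(\Rad N)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
Let $f\in T_d=F_0$ vanish at all test points. By Lemmas \ref{leading} and \ref{radical},
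$f\in F_b+F_{\succ b}$ implies $f\in F_{\succ b}$. Only finitely many $F_b$ are nonzero, so $f=0$.
\end{proof}

\subsection{Vertices of Larger Dimension}

One more quiver has to be treated directly.

\begin{lemma}\label{threeone}
$\R(K',(3,1))$ is reduced.
\end{lemma}

\begin{proof}
Subtract from $w$ its value at the small vertex. This value and the loop at the small vertex are
polynomial variables. What remains is the ring $\mathcal B$ of $GL(3,\C)$-invariants of matrices $W,Y$,
columns $\gamma_1,\gamma_2$ and rows $\beta_1,\beta_2$, subject to
$$
WY=YW,\qquad W\gamma_q=0,\qquad \beta_pW=0.
$$
It is generated by the $\tr W^iY^j$ and the $g_j^{pq}=\beta_pY^j\gamma_q$. Let $f$ be nilpotent, of
degree $d$ in $W$ and degree $e$ in the $g_j^{pq}$. If $d=0$ then $f=0$, because no equations are
involved. If $e=0$, the same follows from Lemmas \ref{hide} and \ref{loop}. So let $d,e\geq1$.

We write $z,z',z''$ for monomials $W^iY^j$ with $i\geq1$, and $E,E'$ for matrices
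$Y^i\gamma_q\beta_pY^j$. Let $I$ be the ideal generated by the $\Phi(z,z')$.

Let $\mathcal C$ be the ring of invariants of a matrix $Y'$, two columns and two rows in dimension two.
Substitute $\tr Y'^j=\tr Y^j-y^j$, and then replace each power $y^l$, $l\geq0$, by $\tr W^dY^l$. Modulo
$I$, this sends $y^l\Phi(b_0,b_1,b_2)$, computed with $Y'$, to $\Phi(W^dY^l,b_0,b_1,b_2)=0$. So it
defines a surjection $\mathcal C[y]\to(\mathcal B/I)_d$. Evaluation at $W=1\oplus0$, $Y=y\oplus Y'$ is
a left inverse of it. Hence $f\in I$.

Since $zE=Ez=0$, the relations with four arguments give
$$
\Phi(z,z',z'')\tr E=0,\qquad \Phi(z,z')\Phi(E,E')=0.
$$
The relation $\Phi(z,z',E,Y^j)=0$ removes the factors $\tr Y^j$ from the multiples of
$\Phi(z,z')\tr E$. Modulo the $\Phi(E,E')$, the $g_j^{pq}$ multiply like scalar monomials
$\beta_p\gamma_qy^j$. Thus the part of $I$ of degree $e$ is a quotient of
$I'\otimes\C[\beta_p\gamma_qy^j]_e$. Here $I'$ is the ideal generated by the $\Phi(z,z')$ in the ring of
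Lemma \ref{loop} for dimension two, with $W$ as the loop and $Y$ as $t$. By that lemma, this tensor
product is detected by the points with $W=\mathrm{diag}(w_1,w_2,0)$, $Y=\mathrm{diag}(y_1,y_2,y)$ and
$\beta_p,\gamma_q$ supported on the third coordinate. Hence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 1) and 2)]
For 1), by Corollary \ref{abelian} and Remark \ref{irr}, it suffices to show that $\R(K,\alpha)$ is
reduced for $|\alpha|\leq7$. Let $v$ have the largest dimension, and let $\alpha'$ be obtained by
deleting it.

Assume first that $(|\alpha|,\alpha_v)\neq(7,3)$. If $\alpha_v\leq2$, then $T(K,\alpha)$ is faithful by
Proposition \ref{two}. If $\alpha_v\geq3$, then $|\alpha'|\leq3\leq\alpha_v$, and $T(K',\alpha')$ is
faithful by Proposition \ref{two} or Lemma \ref{loop}. So $T(K,\alpha)$ is faithful by Lemma
\ref{remove}(1). The same applies to all smaller vectors. By Lemma \ref{hide}, every $T^H(K,\alpha)$ is
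faithful.

Now let $|\alpha|=7$ and $\alpha_v=3$. Then $\R(K',\alpha')$ is reduced, by Lemma \ref{threeone}, or by
Proposition \ref{two} and Lemma \ref{hide}. By Lemma \ref{remove}(2), $T^{\{v\}}(K,\alpha)$ is faithful.
The rings $T^{\{v\}}(K,\alpha-j1_v)$, $j\geq1$, were covered above, and Lemma \ref{hide} finishes the
proof.

In 2), the quivers of Remark \ref{irr} are disjoint unions of copies of $K$ with at most two vertices.
For two vertices, removing the larger one leaves a single loop. Lemmas \ref{loop}, \ref{remove}(1) and
\ref{hide} then apply in all dimensions.
\end{proof}

\section{Nilpotent Elements from Rank Eight}\label{neg}

The first case not covered by Proposition \ref{vertex} is that of six single legs. Two vertices of this
kind produce a nilpotent element.

\begin{prop}\label{nil}
Suppose that $Q$ has two vertices $1,2$ of dimension two, with distinct arrows $X_1,X_2,X_3$ from $1$ to
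$2$ and $Y_1,Y_2,Y_3$ from $2$ to $1$. Then
$$
\nu=(\tr w_2-\tr w_1)\det\bigl(\tr X_iY_j\bigr)_{1\leq i,j\leq3}
$$
is a nonzero nilpotent element of $\R(Q,\alpha)$.
\end{prop}

\begin{proof}
At a point where the determinant is nonzero, the $X_i$ are independent. So the operator
$X\mapsto w_2X-Xw_1$ on $\Hom(V_1,V_2)$ has rank at most one. Its eigenvalues are the four differences
between an eigenvalue of $w_2$ and one of $w_1$. Three of them vanish, hence so does the fourth, and
$\tr w_1=\tr w_2$. Thus $\nu$ vanishes at every point and is nilpotent.

To see that $\nu\neq0$, we set all other variables to zero and use the symmetry of the Jordan triple
product. Let $e_0,\dots,e_3$ be a basis of $\Hom(V_1,V_2)$, and let $f_0,\dots,f_3\in\Hom(V_2,V_1)$ be
the dual basis for the trace. Put $w(e,f)=(-fe,ef)$. For a polynomial $F$ that is linear in
$w=(w_1,w_2)$ and in each $X_i$ and $Y_j$, define
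$$
\Theta(F)=\sum_{\pi,\pi'\in\mathfrak S_4}\sgn(\pi\pi')\,
F\bigl(w(e_{\pi0},f_{\pi'0});\ e_{\pi1},e_{\pi2},e_{\pi3};\ f_{\pi'1},f_{\pi'2},f_{\pi'3}\bigr).
$$
For $w=w(e,f)$ we have
$$
w_2X-Xw_1=efX+Xfe,\qquad w_1Y-Yw_2=-feY-Yef.
$$
The first expression is symmetric in $e,X$, and the second in $f,Y$. Since $\Theta$ is alternating, it
kills the part of the ideal of $\mathcal Z$ in this degree. On the other hand, each of the $144$ terms
with $\pi0=\pi'0$ contributes $2$ to $\Theta(\nu)$, and the others contribute $0$. So
$\Theta(\nu)=288\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3)]
Put $\zeta_p=e^{2\pi i/p}$ and $\omega=\zeta_3$. Let $(\lambda_1,\dots,\lambda_4)$ be
$(1,\omega,1,\bar\omega)$ if $m=3$, $(1,-1,i,-i)$ if $m=4$, and
$(\zeta_m,\zeta_m^{-1},\zeta_m^2,\zeta_m^{-2})$ if $m\geq5$. Define $(\mu_1,\dots,\mu_4)$ from $n$ in
the same way. Each entry of the table lists the eigenvalues of $x$ and then those of $y$.
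$$
\begin{array}{c|c|c}
(m,n)&S_1&S_2\\ \hline
m\geq3,\ n\geq4&(\lambda_1,\lambda_2;\ \mu_1,\mu_2)&(\lambda_3,\lambda_4;\ \mu_3,\mu_4)\\
(3,3)&(1;\ \omega)&(\omega,\bar\omega,\omega,\bar\omega;\ \bar\omega,\bar\omega,\omega,1)\\
(2,n),\ n\geq5&(1,-1;\ \zeta_n^2,\zeta_n^{-2})&(1,1,-1;\ 1,\zeta_n,\zeta_n^{-1})\\
(2,4)&(1,-1;\ 1,i)&(1,-1,1,-1;\ -i,-i,i,-1)\\
(2,3)&(1,-1,1,-1;\ \omega,\omega,\bar\omega,1)&(1,-1,1,-1;\ \bar\omega,\bar\omega,\omega,1)
\end{array}
$$
Pairing the eigenvalues in the given order yields distinct characters with a connected quiver. By Remark
\ref{irr}, there are irreducible representations $S_1,S_2$ with these eigenvalues. On both of them
$z=1$, and \eqref{arrows} gives at least three arrows in each direction.

The representation $S_1^{\oplus2}\oplus S_2^{\oplus2}$ has dimension $r_0$ and trivial determinant. Add
$r-r_0$ trivial summands, and apply Propositions \ref{slice} and \ref{nil}.
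\end{proof}

\section{Comments and Applications}\label{com}

\subsection{The Ideal in Rank Two}

Let $m,n$ be nonzero integers and let $A,B\in SL(2,\C)$ be generic. Put $X=\tr A$, $Y=\tr B$,
$Z=\tr AB$ and $E=A^m-B^n$. The ideal studied in \cite{MO} is
$$
J=\langle\tr EB^{-n},\ \tr EB^{-n}A,\ \tr EB^{1-n}\rangle\subseteq\C[X,Y,Z].
$$
For other presentations, such an ideal can be smaller than the ideal of the scheme (see \cite{HP}), so a
comparison is needed. Let $I_1,I_2,I_3$ be the ideals of \cite[Section 3]{MO}.

\begin{cor}
$J$ is radical, and $J=I_1\cap I_2\cap I_3$.
\end{cor}

\begin{proof}
The matrix covariants of $A,B$ are spanned by $1,A,B,AB-BA$, and $\tr E(AB-BA)=0$. So the ideal of
$\X_2(G_{m,n})$ is $J'=\langle\tr E,\tr EA,\tr EB\rangle\supseteq J$.

We work modulo $J$. By the Cayley--Hamilton theorem, $\tr EB^j\equiv0$ for all $j$. Write
$\tr A^j=f_j(X)$ and $A^j=h_j(X)A-h_{j-1}(X)$. Then $f_m(X)\equiv f_n(Y)$, and
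$$
h_m(X)\tr EA\equiv\tr E(A^m+B^n)=f_m(X)^2-f_n(Y)^2\equiv0.
$$
Also, $B^{-n}A-AB^{-n}$ is a multiple of $AB-BA$, while $B^{-n}A+AB^{-n}$ differs from
$f_n(Y)A+XB^{-n}$ by a scalar. Hence
$$
f_m(X)\tr EA\equiv f_n(Y)\tr EA\equiv2\tr EB^{-n}A\equiv0.
$$
As $f_m^2-(X^2-4)h_m^2=4$, we get $\tr EA\in J$. Thus $J=J'$, which is radical by Theorem \ref{main}.
Finally, $J\subseteq I_1\cap I_2\cap I_3\subseteq\sqrt J$ by \cite[Theorems 3.1 and 3.6]{MO}.
\end{proof}

\subsection{The Nilpotents are Embedded}

Twist the irreducible summands of a semisimple representation by general characters
$(\lambda^n,\lambda^m)$. Then $z$ acts on them by distinct scalars. The quiver has only loops and all
$\alpha_v=1$, so $\R$ is a polynomial ring. Hence the reduced points are dense in the
$GL(r,\C)$-character scheme, and by the proof of Proposition \ref{slice} also in $\X_r(G_{m,n})$. The
non-reducedness in Theorem \ref{main}(3) therefore comes from embedded primes.

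\subsection{The Remaining Cases}

Theorem \ref{main} decides reducedness for every triple $(m,n,r)$ with $1\leq m\leq n$, except when
$8\leq r<r_0$. We leave open ranks $8$ and $9$ for $(3,3)$ and for $(2,n)$ with $n\geq5$, ranks $8$ to
$11$ for $(2,4)$, and ranks $8$ to $15$ for the trefoil.

\end{document}
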